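\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\SSSS}{\mathfrak S}
\newcommand{\Zzz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{Double Factors and Missing Factors\\ of the Descent Set Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the results of Ehrenborg and Fox on cyclotomic factors of the
descent set polynomial $Q_n(t)$. Our main theorem gives conditions for
$(t^s+1)^2$ to divide $Q_n(t)$, where $s$ is odd. It contains all three of
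their double factor results, and it shows that for every odd prime $p$ the
polynomial $\Phi_{2p}$ is a double factor for infinitely many $n$.
We also explain the factors $\Phi_4$ and $\Phi_{28}$ of $Q_{14}(t)$ and
show that they occur for all $n=7\cdot 2^a$ with $a\geq 1$.
Finally, we prove that $\Phi_2$ is never a factor when the number of $1$'s
in the binary expansion of $n$ is even and at least four, or is seven.
\end{abstract}

\section{Introduction}

Given a subset $S$ of $[n-1]=\{1,\ldots,n-1\}$, let $\beta_n(S)$ count the
permutations $\pi\in\SSSS_n$ for which $\pi_j>\pi_{j+1}$ holds exactly when
$j\in S$. These numbers are the exponents of the descent set polynomial
$$ Q_n(t)=\sum_{S\subseteq[n-1]} t^{\beta_n(S)} $$
of Chebikin, Ehrenborg, Pylyavskyy and Readdy~\cite{CEPR}, who discovered
that it is often divisible by cyclotomic polynomials $\Phi_m$.
If $\rho(n)$ is the fraction of the sets $S$ with $\beta_n(S)$ odd, then
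$Q_n(-1)=2^{n-1}\cdot(1-2\rho(n))$. Thus $\Phi_2$ is a factor precisely when
$\rho(n)=1/2$. Say that $n$ has $k$ \emph{binary digits} if it is a sum of
$k$ distinct powers of~$2$. By~\cite{CEPR}, the number $\rho(n)$ is determined
by $k$, and its first values are those in Table~\ref{table_rho}.

\begin{table}[h]
$$
\begin{array}{c|ccccc}
k & 1&2&3&4&5\\ \hline
\rho(n) & 1 & 1/2 & 1/2 & 29/2^6 & 3991/2^{13}
\end{array}
$$
\caption{The values of $\rho(n)$ found in~\cite{CEPR}.}
\label{table_rho}
\end{table}

The strongest results we know on these factors are due to Ehrenborg and
Fox~\cite{EF}. In the following list $s$ is odd, $q$ is a power of an odd
prime $p$, the index $j$ lies in $[n-1]$, and a double factor is one of
multiplicity at least two.
\begin{enumerate}[(i)]
\item If $n=2^a\geq4$ and $s$ divides $\binom{n}{n/2}$ and one other
$\binom nj$, then $\Phi_{4s}$ is a factor of $Q_n(t)$.
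\item If $n$ has two or three binary digits and $s$ divides every odd
$\binom nj$ and some even $\binom nj$, then $\Phi_{2s}$ is a factor.
\item If $\rho(n)=1/2$ and $n$ is even, then $\Phi_2$ is a double factor.
\item If $\rho(n)=1/2$ and $n=2q$, then $\Phi_{2p}$ is a double factor.
\item If $\rho(n)=1/2$ and $n=q+1$ is a multiple of $4$, then $\Phi_{2p}$ is
a double factor.
\end{enumerate}
These come from Theorems~4.2, 5.1, 6.1, 7.2, 8.1 and~9.1 of the arXiv
version. (The last is printed there with the hypothesis $\rho(q)=1/2$, but
its proof uses $\rho(q+1)=1/2$.)
Ehrenborg and Fox ask whether (iv) and (v) apply infinitely often, and
whether there are further double factors beyond $n=23$. They leave the factors
$\Phi_4$ and $\Phi_{28}$ of $Q_{14}(t)$ unexplained, and they note that it is
unknown whether $\rho(n)=1/2$ can occur for $k\geq6$.
Later work on the arithmetic of $\beta_n(S)$ includes that of Ehrenborg and
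Happ~\cite{EH} on power sums and that of Huang~\cite{Huang} on residues
modulo a prime.

After the preliminaries in Section~\ref{section_prelim}, we prove in
Section~\ref{section_product} a product formula for $Q_n(t)$ at roots of
unity. It implies (i) and (ii) and has a converse.

Section~\ref{section_double} contains the main result,
Theorem~\ref{theorem_double}, of which (iii), (iv) and (v) are special cases.
The proofs of (iv) and (v) in~\cite{EF} use explicit formulas for
$\beta_n(S)$ modulo $p$. Ours uses only the positions of the binomial
coefficients that $s$ fails to divide. This allows composite $s$ and many
more values of $n$. For instance, for \emph{every} odd prime $p$ the square
$\Phi_{2p}^2$ divides $Q_{3\cdot2^a}(t)$ for a positive proportion of the
exponents~$a$. Moreover, for $n=3\cdot2^a$ there are at least
$2^{(1/3+o(1))\,n/\log n}$ different cyclotomic double factors.
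New double factors appear already at $n=24$.

In Section~\ref{section_fourteen} we show that the two unexplained factors of
$Q_{14}(t)$ begin an infinite family. In Section~\ref{section_many} we turn to
the hypothesis $\rho(n)=1/2$ and prove that it fails for every even $k\geq4$
and for $k=7$. We have not settled the odd values $k\geq9$. This and other
questions are collected in the last section.

\section{Preliminaries}
\label{section_prelim}

We write $[a,b]$ for $\{a,a+1,\ldots,b\}$ and $\triangle$ for symmetric
difference. For $T\subseteq[n-1]$, let $\co(T)$ be the composition of $n$
whose proper partial sums form $T$, and let $f_T$ be the multinomial
coefficient $\binom{n}{\co(T)}$. In terms of the monomial quasi-symmetric
functions
$M_{(c_1,\ldots,c_r)}=\sum_{i_1<\cdots<i_r}x_{i_1}^{c_1}\cdots x_{i_r}^{c_r}$
we have $M_{(1)}^n=\sum_T f_T\cdot M_{\co(T)}$.
We use MacMahon's inclusion-exclusion formula in the form
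\begin{equation}
g_n(S):=(-1)^{|S|}\cdot\beta_n(S)=\sum_{T\subseteq S}(-1)^{|T|}\cdot f_T .
\label{equation_g}
\end{equation}
Recall also that $\beta_n([n-1]-S)=\beta_n(S)$. For a positive integer $m$ put
$$ E_m=\left\{j\in[n-1] \: : \: m \text{ does not divide } \tbinom nj\right\}. $$
This set is symmetric under $j\mapsto n-j$. For $m$ prime its members are the
essential elements of~\cite{CEPR,EF}. The next lemma restates
\cite[Lemma~2.5]{EF}; see also~\cite[Theorem~3.1]{Huang}.

\begin{lemma}
\label{lemma_depends}
The residue of $g_n(S)$ modulo $m$ depends only on $S\cap E_m$.
\end{lemma}
\begin{proof}
If $j\in T$ then $\binom nj$ divides $f_T$. Hence only the sets
$T\subseteq S\cap E_m$ contribute to~\eqref{equation_g} modulo $m$.
\end{proof}

For $|z|=1$ define the average
$G_n(z)=2^{1-n}\cdot\sum_{S}z^{g_n(S)}$.

\begin{lemma}
\label{lemma_G}
If $z^m=1$ and $E_m\neq[n-1]$, then $Q_n(z)=2^{n-1}\cdot\re G_n(z)$.
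If $n$ is even, then $G_n(z)$ is real whenever $|z|=1$.
\end{lemma}
\begin{proof}
Choose $j\in[n-1]-E_m$. The sets $S$ and $S\triangle\{j\}$ have the same value
of $g_n$ modulo $m$, and their sizes have opposite parity. Together they
contribute $z^{g_n(S)}+z^{-g_n(S)}$ to $Q_n(z)$, which gives the first claim.
For $n$ even we have $g_n([n-1]-S)=-g_n(S)$, which gives the second.
\end{proof}

The functions $\eps_T(S)=(-1)^{|S\cap T|}$, for $T\subseteq[n-1]$, form an
orthogonal basis for the functions on subsets of $[n-1]$, and
$\eps_T\cdot\eps_U=\eps_{T\triangle U}$. The coefficient of $\eps_\emptyset$
in a function is its average. A function that depends only on $S\cap E$ is a
linear combination of the $\eps_T$ with $T\subseteq E$.

A \emph{run} of $T$ is a maximal interval contained in $T$. Call $T$
\emph{paired} if all its runs have even size, that is, if it is a disjoint
union of sets $\{j,j+1\}$. The empty set is paired.
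Brown, Fink and Willbrand~\cite[Theorem~2.4]{BFW} proved that
\begin{equation}
\beta_n=\frac{n!}{2^{n-1}}\cdot\sum_{T\text{ paired}}\tau_T\cdot\eps_T ,
\label{equation_BFW}
\end{equation}
where $\tau_T$ is the product, over the runs $I$ of $T$, of the coefficient of
$x^{|I|}$ in $\tanh(x)/x$. In particular, $\tau_T$ is non-zero with sign
$(-1)^{|T|/2}$. That only paired sets occur is another form of the existence
of the ${\bf cd}$-index~\cite{BK}, the tool used in~\cite{CEPR,EF}.
Our main theorem needs only this part, so we include its short proof.

\begin{lemma}
\label{lemma_paired}
If $T$ is not paired, then
$\sum_S\eps_T(S)=\sum_S\beta_n(S)\cdot\eps_T(S)=0$.
\end{lemma}
\begin{proof}
The first sum is zero since $T\neq\emptyset$. The second counts the
permutations $\pi\in\SSSS_n$, each with a factor $-1$ for every descent in
$T$. Let $[a,b]$ be a run of odd size. Reversing the segment
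$\pi_a\cdots\pi_{b+1}$ interchanges the numbers of ascents and descents in
$[a,b]$, and it affects no other position of $T$. This is a sign-reversing
involution.
\end{proof}

Finally, suppose that $n$ has $k$ binary digits. Then $E_2$ consists of the
non-empty proper subsums of the binary expansion of $n$, so we identify it
with the proper part of the Boolean algebra $B_k$. The number $f_T$ is odd
exactly when $T$ is a chain in this poset; see~\cite[Section~2]{CEPR}
or~\cite[Section~3]{EF}. Write $c(X)$ for the number of chains contained in
$X$, including the empty chain. Then $\beta_n(S)\equiv c(S\cap E_2)\bmod 2$,
and hence
\begin{equation}
Q_n(-1)=2^{n+1-2^k}\cdot W_k ,
\qquad\text{where}\qquad
W_k=\sum_{X\subseteq B_k-\{\hat0,\hat1\}}(-1)^{c(X)} .
\label{equation_W}
\end{equation}
Table~\ref{table_rho} says that $W_1=-1$, $W_2=W_3=0$, $W_4=1536$ and
$W_5=105\cdot2^{18}$.

\section{A product formula}
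\label{section_product}

\begin{theorem}
\label{theorem_product}
Let $m$ and $s$ be relatively prime positive integers, where $m=2$ or $n$ is
even. Assume that $E_m$ and $E_s$ are disjoint and that their union is not
all of $[n-1]$. Then for $\xi^m=\omega^s=1$ we have
$$ 2^{n-1}\cdot Q_n(\xi\omega)=Q_n(\xi)\cdot Q_n(\omega). $$
Hence if $\Phi_m$ divides $Q_n(t)$, then so does $\Phi_{ms}$.
The converse holds when $s$ is a power of an odd prime.
\end{theorem}
\begin{proof}
For a uniformly random set $S$, the sets $S\cap E_m$ and $S\cap E_s$ are
independent. Lemma~\ref{lemma_depends} therefore gives
$G_n(\xi\omega)=G_n(\xi)\cdot G_n(\omega)$. The factor $G_n(\xi)$ is real,
since $\xi=\pm1$ or $n$ is even. Now take real parts and apply
Lemma~\ref{lemma_G}, noting that $E_{ms}=E_m\cup E_s$.

If $\xi$ and $\omega$ are primitive, then $\xi\omega$ is a primitive $ms$th
root of unity. For the converse, let $s$ be a power of an odd prime $p$.
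As observed in~\cite{CEPR}, the number $\Phi_s(1)=p$ does not divide
$Q_n(1)=2^{n-1}$, so $Q_n(\omega)\neq0$.
\end{proof}

Result (ii) is the case $m=2$. Result (i) is the case $m=4$, since for
$n=2^a\geq4$ we have $E_4=\{n/2\}$, and $\Phi_4$ is a factor by~\cite{CEPR}.
We give a new application in Section~\ref{section_fourteen}.

\section{The double factor $\Phi_{2s}$}
\label{section_double}

Call the runs of $[n-1]-E_2$ the \emph{gaps} of $n$. For example, the gaps of
$24=16+8$ are $[1,7]$, $[9,15]$ and $[17,23]$.

\begin{theorem}
\label{theorem_double}
Let $n$ be even with $\rho(n)=1/2$, and let $s$ be an odd positive integer.
Assume that
\begin{enumerate}[(a)]
\item $s$ divides $\binom nj$ for every $j\neq n/2$ at distance at most $1$
from an element of $E_2$, and
\item at most two gaps contain an odd element of $E_s$.
\end{enumerate}
Then $(t^s+1)^2$ divides $Q_n(t)$. That is, $\Phi_{2d}$ is a double factor
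for every divisor $d$ of $s$.
\end{theorem}

The proof rests on the following criterion.

\begin{lemma}
\label{lemma_criterion}
Let $|z|=1$. Suppose that the function $z^{g_n}$ is a linear combination of
functions $\eps_X$ for which neither $X$ nor $[n-1]-X$ is paired. Then
$Q_n(z)=Q_n'(z)=0$.
\end{lemma}
\begin{proof}
Since $\beta_n=\eps_{[n-1]}\cdot g_n$, we have
$$ z^{\beta_n}=\re(z^{g_n})+i\cdot\eps_{[n-1]}\cdot\im(z^{g_n}). $$
The functions $\eps_X$ are real, so $z^{\beta_n}$ is a linear combination of
the functions $\eps_X$ and $\eps_{[n-1]-X}$, with $X$ as in the statement.
By Lemma~\ref{lemma_paired}, both $Q_n(z)=\sum_S z^{\beta_n(S)}$ and
$z\cdot Q_n'(z)=\sum_S\beta_n(S)\cdot z^{\beta_n(S)}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_double}]
Since $n$ is even, so is every element of $E_2$. The central binomial
coefficient is even, so $n/2\notin E_2$. By (a), the sets $E_2$ and $E_s$ are
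disjoint.

Expand $(-1)^{g_n}=(-1)^{\beta_n}$ in the functions $\eps_T$, where
$T\subseteq E_2$. This function is unchanged when $S$ is replaced by its
complement, so only sets $T$ of even size occur. The empty set does not occur,
because $\rho(n)=1/2$.

Every root of $t^s+1$ has the form $z=-\omega$ with $\omega^s=1$.
By Lemma~\ref{lemma_depends}, the function $\omega^{g_n}$ depends only on
$S\cap E_s$. Hence $z^{g_n}$ is a linear combination of functions $\eps_X$
with
$$ X=T\cup U,\qquad T\subseteq E_2,\qquad |T|\geq2,\qquad U\subseteq E_s . $$
Fix such a set $X$ and two elements $e<e'$ of $T$.

Suppose that $X$ is paired. The partners of $e$ and $e'$ are two different odd
numbers, so they lie in $U\subseteq E_s$. By (a), both are equal to $n/2$,
a contradiction.

Suppose that $[n-1]-X$ is paired. Then the elements of $X\cup\{0,n\}$, listed
in increasing order, alternate in parity. The numbers $0<e<e'<n$ are all even.
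Thus $U$ has an odd element below $e$, another between $e$ and $e'$, and a
third above $e'$. These lie in three different gaps, contradicting (b).

Lemma~\ref{lemma_criterion} now shows that $z$ is a multiple root of $Q_n(t)$.
\end{proof}

Result (iii) is the case $s=1$, where $E_s$ is empty. Results (iv) and (v) are
the cases with $s=p$ in which $E_p=\{q\}$ and $E_p=\{1,q\}$, respectively.
To obtain infinite families, we first place $E_s$ in the two outer gaps.

\begin{corollary}
\label{corollary_outer}
Let $n$ be even with two or three binary digits, and let $2^a$ be the largest
power of $2$ dividing $n$. Let $s$ be the product of all odd primes that have
a power in the interval $[n-2^a+2,\,n]$. Then $(t^s+1)^2$ divides $Q_n(t)$.
\end{corollary}
\begin{proof}
Let $q$ be such a power of the prime $p$. The congruence
$(1+x)^n\equiv(1+x^q)\cdot(1+x)^{n-q}\bmod p$ shows that
$E_p\subseteq[1,n-q]\cup[q,n-1]$. Since $E_s$ is the union of these sets
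$E_p$, it lies in $[1,2^a-2]\cup[n-2^a+2,n-1]$. On the other hand,
$E_2\subseteq[2^a,n-2^a]$. Hence (a) and (b) hold.
\end{proof}

\begin{corollary}
\label{corollary_infinite}
Let $n=3\cdot2^a$.
\begin{enumerate}[(a)]
\item For each odd prime $p$, the exponents $a$ for which $\Phi_{2p}$ is a
double factor of $Q_n(t)$ have lower density at least $\log_p(3/2)$.
\item As $a\to\infty$, the polynomial $Q_n(t)$ has at least
$2^{(1/3+o(1))\,n/\log n}$ different cyclotomic double factors.
\end{enumerate}
\end{corollary}
\begin{proof}
The interval in Corollary~\ref{corollary_outer} is $[2n/3+2,\,n]$.
Fix $0<\theta<\log_p(3/2)$. For large $a$, the interval contains a power of
$p$ whenever the fractional part of $\log_p n=\log_p3+a\cdot\log_p2$ is at
most $\theta$. These fractional parts are equidistributed, since $\log_p2$ is
irrational. This proves (a). By the prime number theorem the interval contains
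$(1/3+o(1))\cdot n/\log n$ primes. Each subset of them gives a divisor of $s$,
which proves (b).
\end{proof}

Next we place $E_s$ in the middle gap.

\begin{corollary}
\label{corollary_middle}
Let $n=2^c+u$, where $u<2^c$ is even and has one or two binary digits.
Let $s$ be a divisor of $n$ all of whose prime factors exceed $u+1$.
Then $(t^s+1)^2$ divides $Q_n(t)$. In particular, for $n=2^c+2$ with $c\geq3$
odd, $(t^{n/2}+1)^2$ divides $Q_n(t)$.
\end{corollary}
\begin{proof}
The identity $j\cdot\binom nj=n\cdot\binom{n-1}{j-1}$ shows that $s$ divides
$\binom nj$ for $1\leq j\leq u+1$. Thus $E_s\subseteq[u+2,n-u-2]$, whereas
$E_2\subseteq[1,u]\cup[n-u,n-1]$, and Theorem~\ref{theorem_double} applies.
For $c\geq3$ odd, the number $2^{c-1}+1$ is relatively prime to $6$.
\end{proof}

Table~\ref{table_double} lists some examples.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|r|c|c|l|}
\hline
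$n$ & $s$ & Divisors $d$ covered & Statement\\
&& by (iii)--(v) & \\ \hline\hline
24 & $19\cdot23$ & $1,23$ & Cor.~\ref{corollary_outer}\\ \hline
36 & $3$ & $1$ & Thm.~\ref{theorem_double}, as $E_3=\{9,27\}$\\ \hline
48 & $37\cdot41\cdot43\cdot47$ & $1,47$ & Cor.~\ref{corollary_outer}\\ \hline
56 & $53$ & $1$ & Cor.~\ref{corollary_outer}\\ \hline
66 & $11$ & $1$ & Cor.~\ref{corollary_middle}\\ \hline
130 & $5\cdot13$ & $1$ & Cor.~\ref{corollary_middle}\\ \hline
2050 & $5^2\cdot41$ & $1$ & Cor.~\ref{corollary_middle}\\ \hline
\end{tabular}
\end{center}
\caption{Cases where $\Phi_{2d}^2$ divides $Q_n(t)$ for all divisors $d$ of $s$.}
\label{table_double}
\end{table}

\begin{remark}
The table of factors in~\cite{EF} shows that the hypotheses of
Theorem~\ref{theorem_double} cannot be omitted. For $n=12$ we have
$E_3=\{3,9\}$, so $s=3$ satisfies (b) but not (a). For $n=20$ we have
$E_3=\{1,2,9,10,11,18,19\}$, so $s=3$ satisfies (a) but not (b).
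In both cases $\Phi_6$ is a simple factor. For the odd value $n=7$ even
$\Phi_2$ is a simple factor.
\end{remark}

The exponent $2$ in the theorem cannot be raised.

\begin{proposition}
If $n=2^b+2^a$ with $b>a\geq1$, then $\Phi_2$ has multiplicity exactly two
in $Q_n(t)$.
\end{proposition}
\begin{proof}
Here $E_2=\{2^a,2^b\}$ and $(-1)^{\beta_n}=-\eps_{E_2}$. Using $Q_n'(-1)=0$
and~\eqref{equation_BFW}, we obtain
$$ Q_n''(-1)=\sum_S\beta_n(S)^2\cdot(-1)^{\beta_n(S)}
 =-\frac{(n!)^2}{2^{n-1}}\cdot\sum_{T,T'}\tau_T\cdot\tau_{T'} , $$
where $T$ and $T'$ are paired sets with $T\triangle T'=E_2$. Such sets have the
same odd elements, and hence the same size. So every term of the last sum is
positive. The sets $T=[2^a,2^b-1]$ and $T'=[2^a+1,2^b]$ show that the sum is
not empty.
\end{proof}

\section{The factors $\Phi_4$ and $\Phi_{4s}$ for $n=7\cdot2^a$}
\label{section_fourteen}

\begin{theorem}
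\label{theorem_fourteen}
Let $n=7\cdot2^a$ with $a\geq1$.
\begin{enumerate}[(a)]
\item $\Phi_4$ is a factor of $Q_n(t)$, and it is a double factor if $a\geq2$.
\item Let $s$ be an odd positive integer that divides
$\binom{n}{j\cdot2^{a-1}}$ for $j=1,2,4,5,6$. If $4s$ divides $\binom nh$ for
some $h\in[n-1]$, then $\Phi_{4s}$ is a factor of $Q_n(t)$.
\item $\Phi_{28}$ is a factor of $Q_n(t)$.
\end{enumerate}
\end{theorem}

The starting point is the factor $\Phi_4$ of $Q_{14}(t)$. It is listed in the
table of~\cite{CEPR}, and the next lemma gives a proof that can be checked by
hand.

\begin{lemma}
\label{lemma_fourteen}
We have $G_{14}(i)=0$.
\end{lemma}
\begin{proof}
From $M_{(1)}^2=M_{(2)}+2M_{(1,1)}$ we obtain
$$ M_{(1)}^{14}\equiv M_{(2)}^7+2\cdot M_{(1,1)}\cdot M_{(4)}\cdot M_{(8)}
   \bmod 4 . $$
Identify each element of the product of chains
$\{0,1,2\}\times\{0,4\}\times\{0,8\}$ with the sum of its coordinates.
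Then $M_{(1,1)}M_{(4)}M_{(8)}$ is the sum of $M_{\co(T)}$ over the chains $T$
in the proper part of this poset that meet $\{1,5,9,13\}$. Hence
$$ g_{14}(S)\equiv g_7(R)+2N \bmod 4, $$
where $R=\{j:2j\in S\}$ and $N$ is the number of such chains contained in $S$.

Let $u_j$ indicate whether $2j\in S$, and let $w_j$ indicate whether
$4j+1\in S$. Let $\ell_j$ and $r_j$ count the chains of even elements of $S$
lying below and above $4j+1$, respectively. Then $\ell_0=r_3=1$ and
\begin{align*}
\ell_1&=1+u_2, & \ell_2&=1+u_4, & \ell_3&=(1+u_2+u_4)(1+u_6),\\
r_1&=1+u_3, & r_2&=1+u_5, & r_0&=(1+u_1)(1+u_3+u_5).
\end{align*}
Sorting the chains by their odd elements gives
$$ N=w_0r_0+w_3\ell_3+w_0w_3+\sum_{j=1}^2 w_j(\ell_j+w_0)(r_j+w_3). $$
Put $H(R)=\frac14\sum_{w_0,\ldots,w_3}(-1)^N$. The number $G_{14}(i)$ is real,
and the real part of $i^{g_{14}(S)}$ is invariant under complementing $S$.
So we may restrict to $u_2=0$, and it suffices to prove
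\begin{equation}
\sum_{R\subseteq[6]-\{2\}}H(R)\cdot\cos(\pi\cdot\beta_7(R)/2)=0 .
\label{equation_H}
\end{equation}
Summing over $w_1$ and $w_2$ leaves only the pairs $(w_0,w_3)$ for which
$(\ell_j+w_0)(r_j+w_3)$ is even for $j=1,2$. Modulo $2$, these are $(0,r_1)$
and $(1,r_2)$ when $u_4=1$. When $u_4=0$ they are $(1,0)$ and $(1,1)$,
together with $(0,r_1)$ if $u_3=u_5$. Therefore
$$ H(R)=\begin{cases}
1+(-1)^{r_0+r_2} & \text{if } u_4=1,\\
(-1)^{r_0}\cdot(1+(-1)^{u_6})+\delta_{u_3,u_5}\cdot(-1)^{r_1\ell_3}
 & \text{if } u_4=0 .
\end{cases} $$
The sets $R$ with $H(R)=2$ are
$$
\begin{array}{c|cccccccccccc}
R&4&46&45&145&456&1456&1345&13456&3&5&13&15\\ \hline
\beta_7&34&64&50&132&20&50&78&20&34&20&64&78
\end{array}
$$
Six of these values are $0$ modulo $4$ and six are $2$ modulo $4$, so their
contributions cancel. The remaining sets with $H(R)\neq0$ are
$$
\begin{array}{c|cccccccc}
R&\emptyset&16&35&1356&1&6&356&135\\ \hline
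\beta_7&1&29&155&155&6&6&90&272\\
H&-3&1&-1&1&1&1&1&3
\end{array}
$$
They contribute $-1-1-1+3=0$, which proves~\eqref{equation_H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_fourteen}]
We have $M_{(1)}^4\equiv M_{(2)}^2\bmod4$, a congruence used in~\cite{CEPR} for
powers of $2$. Hence $M_{(1)}^n\equiv M_{(2)}^{n/2}\bmod 4$ whenever $4$
divides $n$. By~\eqref{equation_g}, this gives
$$ g_n(S)\equiv g_{n/2}(\{j:2j\in S\})\bmod4 . $$
It also shows that the set $E_4$ for $n$ is twice the set $E_4$ for $n/2$.
By induction, for $n=7\cdot2^a$ we have $G_n(i)=G_{14}(i)=0$ and
$$ E_4=2^{a-1}\cdot\{1,2,4,5,6,8,9,10,12,13\}. $$
Lemma~\ref{lemma_G} now gives $Q_n(i)=0$.

If $a\geq2$, then $i^{g_n}$ is a linear combination of functions $\eps_X$,
where $X$ is a non-empty set of even numbers. Such a set is not paired.
Neither is its complement, whose first run has odd size.
Lemma~\ref{lemma_criterion} completes the proof of (a).

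Part (b) follows from Theorem~\ref{theorem_product} with $m=4$.
Finally, $7$ divides $\binom nj$ whenever it does not divide $j$.
Thus (b) applies with $s=7$ and $h=3\cdot2^{a-1}$.
\end{proof}

For example, the choice $s=21$ and $h=3$ shows that
$\Phi_4^2\cdot\Phi_{12}\cdot\Phi_{28}\cdot\Phi_{84}$ divides $Q_{28}(t)$,
since the hypotheses of (b) pass to divisors of $s$.

\section{Four or more binary digits}
\label{section_many}

The sum $W_k$ in~\eqref{equation_W} has $2^{2^k-2}$ terms. We do not evaluate
it, but we determine its residues modulo some small primes.

\begin{theorem}
\label{theorem_many}
Let $n$ have $k$ binary digits.
\begin{enumerate}[(a)]
\item If $k\geq2$, then $Q_n(-1)\equiv0\bmod3$.
\item If $k\geq3$ is odd, then $Q_n(-1)\equiv0\bmod5$.
\item If $k\geq4$ is even, then $Q_n(-1)\equiv2^{n+1}\bmod5$.
\item If $k=7$, then $Q_n(-1)\not\equiv0\bmod7$.
\end{enumerate}
Consequently, if $k$ is even or $k\leq7$, then $\Phi_2$ divides $Q_n(t)$ if
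and only if $k$ is $2$ or $3$.
\end{theorem}

We count the fixed points of a cyclic group acting on the binary digits.
A different action of $p$-groups was used in~\cite{EH} to find prime factors
of the power sums of $\beta_n$.

Let $\Gamma$ be an acyclic digraph with a source $\hat0$ and a sink $\hat1$.
For a set $X$ of other vertices, let $c(X)$ count the paths from $\hat0$ to
$\hat1$ whose inner vertices lie in $X$, and put $W(\Gamma)=\sum_X(-1)^{c(X)}$.
We view $B_k$ as a digraph with an arc for each strict containment, so that
$W(B_k)=W_k$.

For an odd prime $p\leq k$, let $\Zzz_p$ act on $B_k=B_p\times B_{k-p}$ by
rotating the $p$ points of the first factor. For two orbits $O$ and $O'$, let
$\nu(O,O')$ be the number of members of $O$ contained in a fixed member of
$O'$. Define the digraph $\Gamma_{k,p}$ on the orbits by drawing an arc
$O\to O'$ when $O\neq O'$ and $\nu(O,O')$ is odd. Since all orbits have odd
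size, every other vertex receives an arc from $\hat0$ and sends an arc
to~$\hat1$.

\begin{lemma}
\label{lemma_fixed}
We have $W_k\equiv W(\Gamma_{k,p})\bmod p$.
\end{lemma}
\begin{proof}
The group $\Zzz_p$ permutes the sets $X$ in~\eqref{equation_W} and preserves
$c(X)$. Modulo $p$ we may therefore keep only the invariant sets $X$, which
are the unions of orbits. Choosing the elements of a chain from the top down,
we see that the number of chains with successive elements in the distinct
orbits $O_1,\ldots,O_r$ is
$\nu(O_1,O_2)\cdots\nu(O_{r-1},O_r)\cdot\nu(O_r,\hat1)$.
This is odd exactly when $\hat0\to O_1\to\cdots\to O_r\to\hat1$ is a path.
So the number of chains in an invariant set has the same parity as the
corresponding number of paths in $\Gamma_{k,p}$.
\end{proof}

For $p=3$ and $p=5$ the digraph is again a Boolean algebra, so the reduction
can be repeated.

\begin{lemma}
\label{lemma_three_five}
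We have $\Gamma_{k,3}\cong B_{k-1}$ for $k\geq3$, and
$\Gamma_{k,5}\cong B_{k-2}$ for $k\geq5$.
\end{lemma}
\begin{proof}
An orbit is a pair $(O,Y)$, with $O$ an orbit in $B_p$ and $Y\in B_{k-p}$.
The number $\nu((O,Y),(O',Y'))$ equals $\nu(O,O')$ if $Y\subseteq Y'$, and it
is zero otherwise. Since $\nu(O,O)=1$, it is enough to treat $k=p$.

For $p=3$ the proper orbits are the singletons and the pairs. A pair contains
two singletons, so there is no arc between them, and $\Gamma_{3,3}\cong B_2$.

For $p=5$ there are six proper orbits, which we name by representatives
in~$\Zzz_5$. The values $\nu(O,O')$ are as follows, where $O$ indexes the rows.
$$
\begin{array}{c|cccccc|c}
 &0&01&02&012&013&0123& \phi(O)\\ \hline
0   &1&2&2&3&3&4&\{x\}\\
01  &0&1&0&2&1&3&\{y\}\\
02  &0&0&1&1&2&3&\{z\}\\
012 &0&0&0&1&0&2&\{x,z\}\\
013 &0&0&0&0&1&2&\{x,y\}\\
0123&0&0&0&0&0&1&\{y,z\}
\end{array}
$$
An entry is odd exactly when $\phi(O)\subseteq\phi(O')$.
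Hence $\Gamma_{5,5}\cong B_3$.
\end{proof}

\begin{lemma}
\label{lemma_seven}
We have $W(\Gamma_{7,7})=4\cdot W_4$.
\end{lemma}
\begin{proof}
Let $V$, $P_d$, $T_d$, $L$ and $L'$ be the orbits of the subsets $\{0\}$,
$\{0,d\}$, $\{0,d,4d\}$, $\{0,1,3\}$ and $\{0,2,3\}$ of $\Zzz_7$, where
$d=1,2,3$. The other proper orbits are their complements, denoted by a bar.
If $A$ and $A'$ represent $O$ and $O'$, then $\nu(O,\ov{O'})$ is the number of
residues not of the form $a'-a$ with $a\in A$ and $a'\in A'$. Writing $\delta$
for $\delta_{d,e}$, we find the following values of $\nu$ modulo~$2$.
$$
\begin{array}{c|cccccccc}
 &P_e&T_e&L&\ov{L}&\ov{L'}&\ov{T_e}&\ov{P_e}&\ov{V}\\ \hline
V  &0&1&1&0&0&0&1&0\\
P_d& &\delta&1&0&0&1-\delta&1-\delta&1\\
T_d& & & &1&1&0&1-\delta&0\\
L  & & & &0&1&1&0&0
\end{array}
$$
All other arcs follow from the relation $\nu(\ov{O'},\ov{O})=\nu(O,O')$ for
proper orbits and from negation, which interchanges $L$ and $L'$.

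Send $V$ to $\{0\}$, $P_d$ to $\{d\}$, $T_d$ to $\{0,d\}$, and complements to
complements. By the table, this identifies the digraph without the vertices
$L,L',\ov L,\ov{L'}$ with the Boolean algebra $B_4$ on $\{0,1,2,3\}$.
Let $a_j$, $b_j$ and $x_I$ indicate whether $X$ contains the atom $\{j\}$, its
complement, and the two-element set $I$, respectively. Put
$$ \lambda=1+\sum_j a_j,\quad \mu=1+\sum_j b_j,\quad
   \ell_I=1+\sum_{j\in I}a_j,\quad r_I=1+\sum_{j\notin I}b_j . $$
The number of paths that stay inside $B_4$ is
$$ c_0=\lambda\mu-\sum_j a_jb_j+\sum_I x_I\ell_Ir_I . $$
Let $v$ and $v'$ indicate whether $X$ contains $L$ and $\ov{L'}$. The number of
paths that meet $\{L,\ov{L'}\}$ is $v\lambda\alpha+v'\mu\alpha'+vv'\lambda\mu$,
where
$$ \alpha=1+\sum_{I\not\ni0}x_Ir_I \qquad\text{and}\qquad
   \alpha'=1+\sum_{I\ni0}x_I\ell_I . $$
The same formula holds for $\{L',\ov L\}$, and no path meets both pairs.
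Hence
$$ W_4=\sum_{a,b,x}(-1)^{c_0}
   \qquad\text{and}\qquad
   W(\Gamma_{7,7})=\sum_{a,b,x}(-1)^{c_0}\cdot K^2, $$
where $K=\sum_{v,v'}(-1)^{v\lambda\alpha+v'\mu\alpha'+vv'\lambda\mu}$.

Replacing all four $a_j$ by $1-a_j$ preserves the parity of $\lambda$ and of
each $\ell_I$. So it preserves $K$, and it changes $c_0$ by $\sum_j b_j=\mu-1$
modulo~$2$. Thus the terms with $\mu$ even cancel in both sums.
Among the remaining terms, those with $\lambda$ even cancel in the same way,
by complementing the $b_j$. When $\lambda$ and $\mu$ are odd we have $K=\pm2$,
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_many}]
Lemmas~\ref{lemma_fixed} and~\ref{lemma_three_five} give
$$ W_k\equiv W_{k-1}\bmod3\quad(k\geq3),\qquad
   W_k\equiv W_{k-2}\bmod5\quad(k\geq5). $$
We have $W_2=W_3=0$ and $W_4=1536\equiv1\bmod5$. Parts (a), (b) and (c) now
follow from~\eqref{equation_W}, using $2^{2^k}\equiv1\bmod 5$ for $k\geq2$.
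Lemmas~\ref{lemma_fixed} and~\ref{lemma_seven} give
$W_7\equiv4\cdot1536\equiv5\bmod7$, which proves (d).
The cases $k\leq5$ of the last statement are in Table~\ref{table_rho}.
\end{proof}

\begin{corollary}
Let $n$ have an even number $k\geq4$ of binary digits, and let $s$ be a power
of an odd prime $p$. Then $\Phi_{2s}$ is not a factor of $Q_n(t)$ in either of
the following cases:
\begin{enumerate}[(a)]
\item $p=5$;
\item $s$ satisfies the divisibility conditions in result (ii).
\end{enumerate}
\end{corollary}
\begin{proof}
In case (a), the number $\Phi_{2s}(-1)=5$ does not divide $Q_n(-1)$.
Case (b) follows from the converse in Theorem~\ref{theorem_product} with $m=2$.
\end{proof}

\section{Concluding remarks}

Together with~\cite{CEPR,EF}, Theorem~\ref{theorem_fourteen} accounts for every
factor in the table of~\cite{EF}, which covers $n\leq23$.
Does $\Phi_4$ divide $Q_n(t)$ for any $n$ not of the form $2^a$ or
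$7\cdot2^a$?

Theorem~\ref{theorem_many} decides whether $\Phi_2$ is a factor for every
$n<511$. For odd $k\geq9$, our congruences show only that $W_k$ is a multiple
of $15$. Is it always non-zero? If so, the hypothesis $\rho(n)=1/2$ in
Theorem~\ref{theorem_double} means exactly that $n$ has two or three binary
digits.

By Corollary~\ref{corollary_infinite}, the polynomial $\Phi_{2s}$ occurs as a
double factor for every odd prime $s$. Does it occur as a double factor for
every odd~$s$? We also know of no cyclotomic factor of multiplicity three.

\end{document}
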